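# Optimal Kernelization for *d*-Hitting Set in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $d$-Hitting Set, one asks whether $k$ vertices can meet all hyperedges of a hypergraph whose hyperedges have at most $d$ vertices each. The smallest known problem kernels have $\Theta(k^d)$ hyperedges, and some of them are computable in linear time.

We show that this number can be lowered. For all constants $d\ge 2$ and $\varepsilon>0$, we give a randomized linear-time algorithm that computes a problem kernel with $O(k^d/\log k)$ hyperedges and $O(k^{1+\varepsilon})$ vertices. In particular, the kernel fits into $O(k^d)$ bits.

Finally, we verify that this is optimal unless the polynomial-time hierarchy collapses: no randomized kernel has $o(k^d/\log k)$ hyperedges, and none has both $O(k^d/\log k)$ hyperedges and $k^{1+o(1)}$ vertices.

## 1 Introduction

We study data reduction for the following NP-hard problem, where $d\geq 2$ is a constant.

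> **$d$-Hitting Set**
> *Input:* A hypergraph $H=(V,E)$ with $|e|\le d$ for all $e\in E$, and an integer $k$.
> *Question:* Does some set $S\subseteq V$ of at most $k$ vertices intersect every hyperedge?

The problem models tasks in which many small conflicts must be resolved by removing few objects, such as fault diagnosis and the construction of Golomb rulers [7]. It is also a standard benchmark for kernelization techniques.

**Known results.** Van Bevern [7] computed a problem kernel with $d!\,d^{d+1}(k+1)^d$ hyperedges in linear time. Fafianie and Kratsch [14] lowered the bound to $(k+1)^d$, and Bannach, Skambath, and Tantau [4] give a linear-time kernel with $k^d$ hyperedges. Van Bevern and Smirnov [8] added linear space. In polynomial time, representative sets yield $\binom{k+d}{d}$ hyperedges [10, Section 12.3]. All these bounds are $\Theta(k^d)$, and listing the hyperedges takes $\Theta(k^d\log k)$ bits. Dell and van Melkebeek [11] excluded size $O(k^{d-\varepsilon})$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. For deterministic kernels, Fomin and Golovach [15] weakened the assumption to $\mathrm{NP}\ne\mathrm{coNP}$.

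For the number of vertices, the bound $O(k^{d-1})$ of Abu-Khzam [1] stood for a long time; see also [19]. Van Bevern [7] reached it together with $O(k^d)$ hyperedges in $O(n+m+k^{1.5d})$ time and asked whether linear time is possible. Recently, Sheng and Xiao [22] obtained far fewer vertices for $d\ge3$, at the price of more hyperedges.

**Our results.** We give a kernel with $O(k^d/\log k)$ hyperedges. To our knowledge, it is the first kernel for general $d$ with $o(k^d)$ hyperedges, and the first with $O(k^d)$ bits for any $d\ge 3$.

| Source | Hyperedges | Vertices | Time | Error |
|---|---|---|---|---|
| [7, 14, 4] | $O(k^d)$ | $O(k^d)$ | $O(n+m)$ | none |
| [7] | $O(k^d)$ | $O(k^{d-1})$ | $O(n+m+k^{1.5d})$ | none |
| [22] | $O(k^{d+3/2}\log k)$ | $O(k^{7/4}\log^{3/2}k)$ | polynomial | none |
| [22] | $O(k^d\log^{2d-2}k)$ | $O(k\log^3k)$ | expected polynomial | one-sided |
| Theorem 1 | $O(k^d/\log k)$ | $O(k^{1+\varepsilon})$ | $O(n+m)$ | two-sided |

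For $d\ge 3$, this also answers the randomized version of van Bevern's question. We complement the kernel with a matching lower bound.

The improvement has a price: our kernel may err, it increases the parameter, and it is not expressive in the sense of [7]. The last point is unavoidable (Section 2).

We build on several earlier ideas. Encoding a hashed solution in a Boolean formula and translating the formula back is the approach of Sheng and Xiao [22]. Our membership test is a Bloom filter [9]. Saving a logarithmic factor by sharing small subsets goes back to Lupanov [20]. Our clustering adapts the conditioning arguments behind Haussler's packing lemma [17] and correlation rounding [5]. Our fingerprints follow Ishai et al. [18]. The new part is the argument that a sunflower with up to $k$ petals costs only $O(k)$ bits, although naming its petals takes $\Theta(k\log k)$ bits.

**Preliminaries.** We write $n:=|V|$, $m:=|E|$, and $[r]:=\{1,\dots,r\}$, and we assume $k\ge2$. A *solution* is a hitting set of size at most $k$. A *sunflower* with *core* $C$ is a set of hyperedges, its *petals*, that contain $C$ and are pairwise disjoint outside $C$. A *randomized problem kernel* maps an instance in polynomial time to an instance of size bounded in $k$ that has the same answer with probability at least $2/3$.

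We write $\log$ for the binary logarithm. Hidden constants may depend on $d$ and $\varepsilon$. Running times refer to a word RAM with words of $\Theta(\log(n+m))$ bits that draws a uniform integer from a given range in constant time.

**Paper outline.** Section 2 introduces the form in which we re-encode instances. Section 3 presents and analyzes the kernelization algorithm. Section 4 proves its optimality.

## 2 Kernelization by re-encoding

An expressive kernel [7] is, in particular, a subgraph of the input with the same minimal solutions. Such a kernel cannot have $o(k^d)$ hyperedges. Indeed, the complete $d$-uniform hypergraph on $k+d$ vertices has no solution, but it gains one when any of its $\binom{k+d}{d}$ hyperedges is deleted. We therefore build a new instance, which we describe as follows.

**Definition 1.** A *constrained circuit* consists of a Boolean circuit and a set of clauses. The circuit has constants, NOT gates, and binary AND and OR gates. Its inputs and gates are its *wires*, and their number is its *size*. Each *clause* is a disjunction of at most $d$ wires or negated wires. The constrained circuit is *satisfiable* if some input makes all clauses true.

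We say that a circuit *checks* a condition if it computes the condition on a wire and this wire alone forms a clause.

**Lemma 1.** *A constrained circuit of size $N$ with $N'$ clauses can be transformed in $O(N+N')$ time into an equivalent $d$-Hitting Set instance with $O(N)$ vertices and $N'+O(N)$ hyperedges. The parameter lies between $N$ and $3N$ and does not depend on the clauses.*

*Proof.* For each wire $x$, create vertices $x,\bar x$ and the hyperedge $\{x,\bar x\}$. Describe each gate by the usual at most three disjunctions, of which at most one has three literals. For each such three-literal disjunction, create a triangle on new vertices and join its three vertices to the three literals by a matching. Turn all other gate disjunctions and all clauses into hyperedges.

If there are $\tau$ triangles, let the parameter be $N+2\tau$. A solution then contains exactly one literal per wire and exactly two vertices per triangle. The omitted vertex of a triangle forces its matched literal into the solution. Hence the chosen literals satisfy all gate disjunctions and clauses. Conversely, each satisfying input yields such a solution. ∎

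We use two standard tools on strings of $O(\log k)$ bits.

**Look-ups.** Given two lists with $N\le k^{O(1)}$ entries in total, a circuit of size $O(N\log^3k)$ determines for each entry of the second list whether it occurs in the first. It tags the entries with their origin, sorts them by Batcher's network [6], passes a flag along each run of equal entries, and sorts them back.

**Hashing.** For each $\beta=O(\log k)$, there is a pairwise independent family of hash functions with $\beta$-bit values whose members consist of a multiplication, an addition, and the extraction of $\beta$ consecutive bits [12]. A member can be drawn and evaluated in constant time, and it has a circuit of size $O(\log^2k)$.

All circuits below can be constructed in time that exceeds their size by at most a polylogarithmic factor.

## 3 A linear-time kernelization algorithm

**Theorem 1.** *Let $d\ge2$ and $0<\varepsilon\le 1/3$ be constants. Then $d$-Hitting Set has a randomized problem kernel with $O(k^d/\log k)$ hyperedges and $O(k^{1+\varepsilon})$ vertices that is computable in $O(n+m)$ time. The error probability is at most $\varepsilon$ on yes-instances and at most $2^{-k}$ on no-instances. The bounds on size and time hold for all random choices.*

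We first decompose the hypergraph into $O(k^{d-1})$ sunflowers and then spend $O(k/\log k)$ clauses on each, on average. A sunflower that resembles many others is described relative to a dictionary that they share. Of any other large sunflower, we keep only the core and a fingerprint of $O(k)$ bits.

Such fingerprints are too short to distinguish all vertex sets of size $k$. They suffice for the following reason. Only few fingerprinted sunflowers matter to a given candidate solution. If the candidate has vertices to spare, it can afford to hit their cores. Otherwise, it is nearly minimal, and there are only $2^{O(k)}$ nearly minimal candidates.

Sections 3.1–3.4 describe the algorithm. Sections 3.5–3.7 prove its correctness, the size bounds, and the running time.

### 3.1 Decomposition into sunflowers

**Lemma 2.** *In $O(n+m)$ time, $H$ can be transformed into a hypergraph with the same solutions and at most $m$ hyperedges, partitioned into at most $(dk)^{d-1}$ parts. Each part is a single hyperedge or a sunflower $\{C\cup\{v\}: v\in F\}$ with $|C|=d-1$ and $|F|\le k$.*

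*Proof.* We recursively process pairs $(C,E')$, where all hyperedges in $E'$ contain $C$, starting from $(\emptyset,E)$. If $C\in E'$, we output the hyperedge $C$. Otherwise, we greedily compute a maximal sunflower $P\subseteq E'$ with core $C$ and distinguish three cases.

- If $|P|>k$, we output the hyperedge $C$.
- If $|P|\le k$ and $|C|=d-1$, then $P=E'$ and we output this sunflower.
- Otherwise, by maximality, every $e\in E'$ contains one of the at most $dk$ vertices $v\in(\bigcup P)\setminus C$. We assign $e$ to one such $v$. For each $v$, we recurse on $C\cup\{v\}$ and the hyperedges assigned to $v$, if there are any.

Whenever we output $C$, a set of at most $k$ vertices hits $E'$ if and only if it hits $C$. The recursion has depth at most $d-1$ and branches at most $dk$ ways. Using one global array of vertex marks, cleaned after each use, a call takes $O(|E'|)$ time. Each level of the recursion thus takes $O(m)$ time. ∎

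From now on, $H$ denotes the hypergraph from Lemma 2 without its isolated vertices, and $V=[n]$. Thus $n=O(m)$ and $m=O(k^d)$. If $H$ contains the empty hyperedge, we return a trivial no-instance. If $m\le k^{1+\varepsilon}$ or $k$ is below a suitable constant, we return $(H,k)$. So assume that $m>k^{1+\varepsilon}$ and that $k$ is large.

Let $q$ be the least power of two with $q\ge k^{\varepsilon/12}$, and let $t:=q^9$. Then
$$\log q=\Theta(\log k),\qquad kq^{12}=O(k^{1+\varepsilon}),\qquad t\log k=o(k).$$
Let $\lambda=O(1)$ be the least integer with $q^\lambda>n$. A *name* is a string of $\lambda$ digits in base $q$. We identify each vertex with its name and use the name $0$ for padding.

Let $(C_i,F_i)$, for $i\in[M]$, be the sunflowers of the partition with $|F_i|>k/\log k$. All hyperedges outside them are called *plain*. There are $O(k^d/\log k)$ plain hyperedges, and
$$M\le (dk)^{d-1},\qquad Mk/\log k\le m. \tag{1}$$
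A set $S$ hits all petals of sunflower $i$ if and only if $S\cap C_i\neq\emptyset$ or $F_i\subseteq S$.

### 3.2 Clusters and dictionaries

Let $T:=\lceil (n/k)\ln q\rceil$. Draw $r$ uniformly from $\{0,\dots,T-1\}$, and let $R$ be the set obtained by drawing $r$ vertices uniformly and independently. Two indices $i,j\in[M]$ belong to the same *cluster* if $F_i\cap R=F_j\cap R$. For a cluster $B$ and $i\in B$, define
$$p_B(v):=\frac{|\{j\in B: v\in F_j\}|}{|B|},\qquad w_i:=\sum_{v\in F_i}\log\frac1{p_B(v)} .$$

**Lemma 3.**

1. *For each $i\in[M]$, we have $\mathbb E[w_i]=O(k)$.*
2. *Fix a set $S$ of at most $k$ vertices. With probability at least $1-1/q$, at most $q^2$ clusters contain an index $i$ with $F_i\subseteq S$.*

*Proof.* (1) Draw vertices $v_1,\dots,v_T$ uniformly and independently. Let $B^r$ and $w_i^r$ be the cluster of $i$ and the value of $w_i$ for $R=\{v_1,\dots,v_r\}$. We always have $B^{r+1}\subseteq B^r$. If $v_{r+1}\in F_i$, then $|B^{r+1}|=p_{B^r}(v_{r+1})\,|B^r|$. Hence
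$$\mathbb E\big[\log|B^r|-\log|B^{r+1}|\big]\ge \mathbb E[w_i^r]/n .$$
Summed over $r=0,\dots,T-1$, the left-hand sides give at most $\log M$. Therefore
$$\mathbb E[w_i]\le \frac{n\log M}{T}\le \frac{k\log M}{\ln q}=O(k).$$

(2) If $F_i\subseteq S$, then $F_i\cap R\subseteq S\cap R$. So there are at most $2^{|S\cap R|}$ such clusters. Since $\mathbb E[2^{|S\cap R|}]\le(1+k/n)^{T-1}\le q$, Markov's inequality gives the claim. ∎

A cluster is *big* if it has at least $q^2$ members. An index outside the big clusters is *lonely*.

The *dictionary* $D_B$ of a big cluster $B$ lists the vertices $v$ with $p_B(v)\ge1/q$ in order of nonincreasing $p_B(v)$. As $\sum_vp_B(v)\le k$, the vertex $v$ at position $a$ satisfies
$$a\le k/p_B(v)\le kq. \tag{2}$$
We pad $D_B$ with zeros to length $kq$.

To describe sets of positions, we use the Elias gamma code, a prefix-free code that spends $2\lfloor\log g\rfloor+1$ bits on an integer $g\geq1$. A nonempty subset of $[kq]$ is a *block* if the codes of the gaps between its consecutive elements have total length at most $\log q$. A block is determined by its first element and a string of at most $\log q$ bits. So there are fewer than $2kq^2$ blocks, each with at most $1+\log q$ elements.

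Let $i$ belong to a big cluster $B$. A vertex $v\in F_i$ that is not in $D_B$ is *rare*, and we also declare the hyperedge $C_i\cup\{v\}$ plain. We sort the positions of the other vertices of $F_i$ and cut this sequence greedily, from left to right, into maximal blocks. These are the *blocks of $i$*.

**Lemma 4.** *An index $i$ in a big cluster has at most $w_i/\log q$ rare vertices and at most $1+(7k+4w_i)/\log q$ blocks.*

*Proof.* Each rare vertex contributes more than $\log q$ to $w_i$, which proves the first bound.

Let $a_1<\dots<a_s$ be the positions of the other vertices, where $s\le k$. Put $a_0:=0$, $g_j:=a_j-a_{j-1}$, and $y_j:=1+a_j/k$. By (2), the vertex $v$ at position $a_j$ satisfies $y_j\le2/p_B(v)$. Thus $\sum_j\log y_j\le k+w_i$. Moreover,
$$\sum_j \frac{g_j}{y_j^2}\le\int_0^\infty\frac{dx}{(1+x/k)^2}=k .$$
From $\log x\le x$, we get $\log g_j\le2\log y_j+g_j/y_j^2$, and so $\sum_j\log g_j\le3k+2w_i$. The codes of all gaps therefore have total length at most $7k+4w_i$. By maximality, each block except the last, together with the gap following it, accounts for more than $\log q$ of these bits. ∎

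### 3.3 Filters and fingerprints

Our circuit receives a list of $k$ names, and $S$ denotes the set of vertices in this list. We cannot afford one wire per vertex, so vertices have to share the wires that indicate membership in $S$.

**Lemma 5.** *One can draw a circuit of size $O(kq\log^3k)$ on this input, with a wire $\mathit{ok}$ and, for each vertex $v$, a set $\Gamma(v)$ of $O(1)$ wires computable in constant time, such that the following holds.*

1. *For every input that makes $\mathit{ok}$ true and every vertex $v$, we have $v\in S$ if and only if all wires in $\Gamma(v)$ are true.*
2. *Every fixed input makes $\mathit{ok}$ true with probability at least $1-\lambda/q$.*

*Proof.* Let $P$ be the set of nonempty prefixes of the listed names, viewed as digit strings. Let $Q$ consist of the strings of at most $\lambda$ digits that are not in $P$ and arise by appending one digit to a member of $P$ or to the empty string. Then $|P|\le\lambda k$ and $|Q|\le\lambda kq$.

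Choose $c=O(1)$ with $q^c\ge kq^2$. Independently draw hash functions $h_1,\dots,h_c$ on strings of at most $\lambda$ digits, with ranges of size between $\lambda kq$ and $2\lambda kq$. Let the wire $x_{j,y}$ be true if and only if $y\in h_j(P)$. Let $\mathit{ok}$ be true if and only if each $u\in Q$ has some $j$ with $h_j(u)\notin h_j(P)$. These wires are computed by $O(kq)$ hash evaluations and constantly many look-ups on lists of length $O(kq)$. Define
$$\Gamma(v):=\{x_{j,h_j(u)} : j\in[c],\ u\text{ is a nonempty prefix of }v\}.$$

If $v\in S$, all these wires are true. If $v\notin S$, the shortest nonempty prefix of $v$ outside $P$ lies in $Q$, so $\mathit{ok}$ implies that one of them is false. This proves (1).

For a fixed input and $u\in Q$, the event $h_j(u)\in h_j(P)$ has probability at most $1/q$, independently for each $j$. So $\mathit{ok}$ is false with probability at most $\lambda kq\cdot q^{-c}\le\lambda/q$. ∎

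For a vertex set $C$, we write $\mathrm{hit}(C)$ for the collection of all clauses $\bigvee_{v\in C}x_v$ with $x_v\in\Gamma(v)$. We write $\mathrm{hit}(C)\vee y$ for the same clauses with the wire $y$ added to each. These are $O(1)$ clauses. If $\mathit{ok}$ is true, all of them hold if and only if $S\cap C\ne\emptyset$ or, in the second case, $y$ is true.

A *length* is a power of two $\ell$ with $k/\log k\le\ell\le2k$. The *canonical list* of length $\ell$ of a set of at most $\ell$ vertices contains these vertices in increasing order, followed by zeros.

**Lemma 6.** *For each length $\ell$, one can draw in $O(k)$ time a function $\varphi_\ell$ from lists of $\ell$ names to strings of $O(k/\log k)$ base-$q$ digits such that any two distinct lists collide with probability at most $(8d)^{-k}$. The function can be evaluated in $O(\ell)$ time and by a circuit of size $O(k\log^2k)$.*

*Proof.* By Spielman [24], there is a constant $\delta>0$ with the following property. For each $a$, one can construct in $a^{O(1)}$ time a circuit of size $O(a)$ that maps any two distinct $a$-bit strings to strings differing in at least $\delta a$ positions.

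To make the construction time $O(\ell)$, take $a:=\lceil\ell^{1/c}\rceil$ for a large constant $c$. Arrange $\ell$ bits, padded with zeros, in a $c$-dimensional array of side $a$, and encode along each axis in turn. This product code has a circuit of size $O(\ell)$ and distance at least $(\delta a)^c\ge\delta^c\ell$.

Apply this circuit bitwise to the $\ell$ names. In $O(\ell)$ time, this yields $O(\ell)$ strings of $O(\log k)$ bits, and distinct lists differ in at least $\delta^c\ell$ of them. Hash each of these strings, using independent hash functions, to
$$\beta:=\left\lceil \frac{k\log(8d)}{\delta^c\ell}\right\rceil=O(\log k)$$
bits. The collision probability is at most $2^{-\beta\delta^c\ell}\le(8d)^{-k}$. Finally, regroup the $O(\ell\beta)=O(k)$ resulting bits into base-$q$ digits, which takes $O(\ell+k/\log k)=O(\ell)$ time. ∎

For a vertex set $U$, we write $\varphi_\ell(U)$ for the value on its canonical list. Let $\ell_i$ be the least length that is at least $|F_i|$.

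### 3.4 The algorithm

A *unit* is a big cluster or a single lonely index, so every $i\in[M]$ belongs to exactly one unit. By (1), we can give the units distinct *addresses* $\alpha\in[dk]^{d-1}$. We also assign each unit a *slot* $\sigma\in[t]$, uniformly and independently.

**The circuit.** We take the circuit from Lemma 5 and check $\mathit{ok}$. For each slot $\sigma$, we add three parts.

- *Address.* There are inputs $z^\sigma_{j,a}$ for $j\in[d-1]$ and $a\in[dk]$. For each $j$, we check that at most one $z^\sigma_{j,a}$ is true.
- *Dictionary.* There is an input list $D^\sigma$ of $kq$ names. For each block $A$, a wire $b^\sigma_A$ tells whether all entries of $D^\sigma$ at the positions in $A$ occur in the list of $S$.
- *Fingerprints.* For each length $\ell$, there is an input list $U^{\sigma,\ell}$ of $\ell$ names. We check that it is the canonical list of a subset of $S$. A wire $f^{\sigma,\ell}_{j,a}$ tells whether the $j$-th digit of $\varphi_\ell(U^{\sigma,\ell})$ equals $a$.

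**The clauses.** Besides the checks, we add the following clauses. In each item, $\sigma$ and $\alpha$ are the slot and the address of the unit concerned.

- **(C1)** For each plain hyperedge $e$: $\mathrm{hit}(e)$.
- **(C2)** For each $i\in[M]$ and $j\in[d-1]$: $\mathrm{hit}(C_i)\vee z^\sigma_{j,\alpha_j}$.
- **(C3)** For each big cluster $B$ and each bit of $D_B$: the clause $\neg z^\sigma_{1,\alpha_1}\vee\dots\vee\neg z^\sigma_{d-1,\alpha_{d-1}}\vee y$, where the literal $y$ says that $D^\sigma$ agrees with $D_B$ in this bit.
- **(C4)** For each $i$ in a big cluster and each block $A$ of $i$: $\mathrm{hit}(C_i)\vee b^\sigma_A$.
- **(C5)** For each lonely $i$ and each digit position $j$: $\mathrm{hit}(C_i)\vee f^{\sigma,\ell_i}_{j,a}$, where $a$ is the $j$-th digit of $\varphi_{\ell_i}(F_i)$.

Since $|C_i|=d-1$, every clause has at most $d$ literals.

**Algorithm 1.** The constant $c_1$ is fixed in Proposition 3.

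1. Apply Lemma 2, and stop in the easy cases of Section 3.1.
2. Draw $R$ and compute the clusters, dictionaries, and blocks.
3. Draw the hash functions, the fingerprint functions, and the slots. Build the constrained circuit.
4. If it has more than $(2c_1/\varepsilon)\,k^d/\log k$ clauses, return a trivial no-instance.
5. Otherwise, return the instance given by Lemma 1.

### 3.5 Correctness

Call an index $i$ *open* for $S$ if $S\cap C_i=\emptyset$. Call a unit open if it contains an open index.

**Proposition 1.** *If $(H,k)$ is a yes-instance, the constrained circuit is satisfiable with probability $1-O(1/q)$.*

*Proof.* Fix a solution $S$ and a list of $k$ names representing it. Each open index $i$ has $F_i\subseteq S$. By Lemma 3(2), with probability at least $1-1/q$, the open indices lie in at most $q^2$ clusters and hence in at most $q^4$ units. In this case, two open units share a slot with probability at most $q^8/t=1/q$. By Lemma 5(2), $\mathit{ok}$ is false with probability at most $\lambda/q$.

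Suppose that $\mathit{ok}$ is true and that the open units have distinct slots. For each open unit, with slot $\sigma$ and address $\alpha$, set $z^\sigma_{j,\alpha_j}$ to true for all $j$. If the unit is a big cluster $B$, set $D^\sigma:=D_B$. If it is a lonely index $i$, let $U^{\sigma,\ell_i}$ be the canonical list of $F_i$. Set all remaining inputs to zero.

All checks succeed, since a list of zeros is the canonical list of $\emptyset$. The clauses (C1) hold because $S$ is a solution. The clauses (C3) hold because the only address that is set in a slot is that of its open unit. The clauses (C2), (C4), and (C5) of an index $i$ hold through $\mathrm{hit}(C_i)$ if $i$ is not open. If $i$ is open, they hold by our choice of inputs and $F_i\subseteq S$. ∎

**Proposition 2.** *If $(H,k)$ is a no-instance, the constrained circuit is satisfiable with probability at most $2^{-k}$.*

*Proof.* For $J\subseteq[M]$, let $H_J$ arise from $H$ by deleting the sunflowers with indices in $J$. Call a set of at most $k$ vertices *nearly minimal* if it equals $S'\cup Z$, where $|Z|\le t$ and $S'$ is a minimal hitting set of some $H_J$ with $|J|\le t$. Let $\mathcal U$ be the family of all subsets of nearly minimal sets. This family does not depend on any random choice.

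Each $H_J$ has at most $d^k$ minimal hitting sets of size at most $k$, because each of them is a leaf of the search tree that branches on an unhit hyperedge up to depth $k$. Hence
$$|\mathcal U|\le (M+1)^t\cdot d^k\cdot(n+1)^t\cdot2^k=(2d)^k\,2^{o(k)}.$$
By Lemma 6 and a union bound, the following statement fails with probability at most $M|\mathcal U|(8d)^{-k}\le2^{-k}$:

$(*)$ For all $i\in[M]$ and $U\in\mathcal U$ with $|U|\le\ell_i$, the equation $\varphi_{\ell_i}(U)=\varphi_{\ell_i}(F_i)$ implies $U=F_i$.

Assume $(*)$ and consider a satisfying input with vertex set $S$. We show that $H$ has a solution.

By (C1), $S$ hits all plain hyperedges. Let $i$ be an open index in a big cluster $B$ with slot $\sigma$. Then (C2) and (C3) force $D^\sigma=D_B$. By (C4), all vertices of $F_i$ that occur in $D_B$ lie in $S$. The rare vertices lie in $S$ by (C1). So $S$ hits all petals of sunflower $i$.

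Let $J$ be the set of open lonely indices. We have shown that $S$ is a hitting set of $H_J$. By (C2) and the address checks, each slot has at most one open unit, so $|J|\le t$. Choose a minimal hitting set $S'\subseteq S$ of $H_J$.

*Case 1: $|S'|\le k-t$.* The cores $C_i$ are nonempty. Adding one vertex of $C_i$ to $S'$ for each $i\in J$ gives a solution for $H$.

*Case 2: $|S'|>k-t$.* Then $|S\setminus S'|<t$, so $S$ is nearly minimal. Let $i\in J$ have slot $\sigma$. The list $U^{\sigma,\ell_i}$ is the canonical list of a set $U\subseteq S$, and thus $U\in\mathcal U$. By (C5), $\varphi_{\ell_i}(U)=\varphi_{\ell_i}(F_i)$. By $(*)$, $F_i=U\subseteq S$. As this holds for all $i\in J$, the set $S$ is a solution for $H$. ∎

### 3.6 Problem kernel size

**Proposition 3.** *The circuit has size $O(k^{1+\varepsilon})$. The expected number of clauses is at most $c_1k^d/\log k$ for a constant $c_1$ depending only on $d$ and $\varepsilon$.*

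*Proof.* The circuit from Lemma 5 has size $O(kq\log^3k)$. In each slot, the address part has size $O(k)$ and the dictionary part has size $O(kq\log^3k+kq^2\log q)$. The fingerprint part has size $O(k\log^3k+kq)$ for each of the $O(\log k)$ lengths. The total is
$$O(t\,kq^2\log^4k)=O(kq^{11}\log^4k)=O(k^{1+\varepsilon}).$$
This also bounds the number of checks, and $k^{1+\varepsilon}=O(k^d/\log k)$.

Let $W:=\sum_iw_i$. By Lemma 4, there are $O((k^d+W)/\log k)$ clauses (C1) and $O((Mk+W)/\log k)$ clauses (C4). There are at most $M/q^2$ big clusters, each with $O(kq\log k)$ dictionary bits. So there are $O(Mk\log k/q)=O(Mk/\log k)$ clauses (C3). There are also $O(Mk/\log k)$ clauses (C2) and (C5). Finally, $Mk=O(k^d)$ by (1), and $\mathbb E[W]=O(Mk)$ by Lemma 3(1). ∎

### 3.7 Running time

**Proposition 4.** *Algorithm 1 can be implemented to run in $O(n+m)$ time.*

*Proof.* Step 1 takes linear time by Lemma 2. Afterwards $m>k^{1+\varepsilon}$, so we can afford to build the circuit, which takes $kq^{11}\log^{O(1)}k=O(k^{1+\varepsilon})$ time.

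Drawing $R$ takes $O(T)=O(n)$ time. One radix sort of the at most $m$ pairs $(i,v)$ with $v\in F_i$ sorts all sets $F_i$. We find the clusters by sorting the sequences $F_i\cap R$ lexicographically, which takes time linear in their number, their total length, and $n$ [2, Section 3.2].

We count the occurrences of vertices cluster by cluster in one reusable array. A radix sort by cluster and count then yields all dictionaries. Padding them costs $O(Mk/q)=O(m)$ time by (1). Again working cluster by cluster, we replace the non-rare vertices of each $F_i$ by their positions. One further radix sort and a scan yield all blocks. A block is stored as its first element and its code, which locates the wire $b_A^\sigma$ in constant time.

The fingerprint of a lonely index $i$ takes $O(\ell_i)=O(|F_i|)$ time, so all fingerprints take $O(m)$ time.

Each clause is now written in constant time. There are $O(m)$ clauses (C1) and (C4), since an index $i$ has at most $|F_i|$ blocks. The number of clauses (C2), (C3), and (C5) is $O(Mk/\log k)$, which is $O(m)$ by (1). Hence Lemma 1 also takes $O(m)$ time. ∎

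*Proof of Theorem 1.* The size bounds follow from Lemma 1, Proposition 3, and Step 4. The running time is Proposition 4. By Markov's inequality, Step 4 returns a trivial no-instance with probability at most $\varepsilon/2$. By Proposition 1, the error on yes-instances is thus at most $\varepsilon/2+O(1/q)\le\varepsilon$, since $k$ is large. Proposition 2 bounds the error on no-instances. ∎

## 4 Optimality of the problem kernel

The lower bound of Dell and van Melkebeek [11] does not see logarithmic factors. To show that Theorem 1 is tight, we need the following sharper form. Its proof combines Drucker's information-theoretic method [13] with the pruning of assignment prefixes used by Fomin and Golovach [15]. Recovering a unique witness by excluding candidate values also appears in work of Sivakumar [23].

**Theorem 2.** *For each $d\ge2$, there is a constant $c>0$ with the following property. Suppose that a randomized polynomial-time algorithm reduces $d$-Hitting Set to some language with error at most $1/3$, and that it has at most $2^{ck^d}$ possible outputs for each sufficiently large parameter $k$. Then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

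*Proof.* We use two known results.

- Given two circuits that sample distributions, there is an NP/poly verifier that accepts some certificate if their statistical distance is at most $1/10$, and none if it is at least $1/3$. Indeed, as $(1/3)^2>1/10$, this promise problem is in SZK [21], and $\mathrm{SZK}\subseteq\mathrm{AM}\cap\mathrm{coAM}$ [3, 16].
- There is a randomized polynomial-time map that keeps unsatisfiable circuits unsatisfiable and gives satisfiable circuits exactly one satisfying assignment with inverse polynomial probability [25].

By repeating the latter map and fixing its random bits as advice, it suffices to give an NP/poly verifier that accepts unsatisfiable circuits and rejects uniquely satisfiable ones.

Let $\psi$ be a circuit of sufficiently large size $s$. Let $r$ be a power of two with $s^2\le r<2s^2$, let $L:=r^d$, and identify $[r]^d$ with $\mathbb F_2^{d\log r}$. Consider a linear map $A\colon\mathbb F_2^j\to[r]^d$, where $j$ is at most the number of inputs of $\psi$, and a table $Y\in\{0,1\}^{[r]^d}$.

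We build a constrained circuit with input $x$. It checks $\psi(x)$, computes $a(x):=A(x_1,\dots,x_j)$, and has wires $y_{i,b}$ telling whether the $i$-th coordinate of $a(x)$ equals $b$. For each $a$ with $Y_a=0$, it has the clause $\neg y_{1,a_1}\vee\dots\vee\neg y_{d,a_d}$. The circuit has size $\Theta(r)$, so Lemma 1 yields an instance with a parameter $k=\Theta(r)$ that does not depend on $Y$. We choose $c$ so small that $ck^d\le L/1600$.

Let $X$ be the output of the assumed algorithm on this instance for a uniformly random $Y$. Let $\Delta_a$ be the statistical distance between $X$ conditioned on $Y_a=0$ and $X$ conditioned on $Y_a=1$. Both distributions can be sampled in polynomial time. Pinsker's inequality and the independence of the bits $Y_a$ give
$$\sum_a\Delta_a^2/2\le\sum_aI(Y_a;X)\le I(Y;X)\le L/1600,$$
where $I$ denotes mutual information. So all but at most $L/8$ indices $a$ have $\Delta_a\le1/10$ and therefore have a certificate.

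If $x$ is the only satisfying assignment of $\psi$, the instance is a yes-instance exactly when $Y_{a(x)}=1$. Then $\Delta_{a(x)}\ge1/3$, so $a(x)$ has no certificate.

The verifier maintains a list of at most $L/4$ prefixes of assignments, starting with the empty prefix. In round $j$, it proceeds as follows.

1. It extends each prefix in both ways, obtaining at most $L/2$ strings.
2. It guesses a map $A$ under which at most $L/8$ pairs of these strings collide. Such a map exists, because a random linear map has at most $(L/2)^2/(2L)=L/8$ colliding pairs in expectation.
3. It guesses and verifies certificates for all but at most $L/8$ indices, and discards the strings that are mapped to certified indices.

At most $L/8+L/8$ strings remain. After the last round, the verifier accepts if no remaining assignment satisfies $\psi$. If $\psi$ is unsatisfiable, suitable guesses lead to acceptance. If $\psi$ has a unique satisfying assignment, its prefixes are never discarded, and the verifier rejects. ∎

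**Corollary 1.** *Let $d\ge 2$. Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, $d$-Hitting Set has no randomized problem kernel with $o(k^d/\log k)$ hyperedges, and none with $O(k^d/\log k)$ hyperedges and $k^{1+o(1)}$ vertices.*

*Proof.* Delete the isolated vertices of the output, renumber the others, and cap the parameter at their number. The number of such instances with at most $n'$ vertices and at most $m'$ hyperedges is at most $(n'+1)^2\sum_{j\le m'}\binom{(n'+1)^d}{j}$. Its logarithm is
$$O\big(m'\log(2+(n')^d/m')+\log n'\big).$$
In the first case, take $m'=o(k^d/\log k)$ and $n'=dm'$. In the second case, take $m'=\Theta(k^d/\log k)$, so that $(n')^d/m'\le k^{o(1)}$. Both times, the logarithm is $o(k^d)$, and Theorem 2 applies. ∎

## 5 Conclusion

Assuming $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$, the best possible randomized problem kernels for $d$-Hitting Set have $\Theta(k^d/\log k)$ hyperedges and $\Theta(k^d)$ bits. This size can be reached in linear time with $O(k^{1+\varepsilon})$ vertices, and at this size the $\varepsilon$ cannot be removed. The hidden constants are large, so we do not expect the algorithm to compete with sunflower kernels in practice.

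We have not obtained a deterministic kernel of this size. The main obstacle lies in the fingerprints, which must separate each set $F_i$ from a family of $2^{O(k)}$ sets that the algorithm cannot enumerate. Our results also leave open whether there is a randomized kernel with $O(k)$ vertices for $d\geq3$. Such a kernel could be stored in $O(k^d)$ bits, so by Theorem 1 no lower bound on the number of bits can exclude it.
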